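\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\imp}{\supset}
\newcommand{\symt}{\mathtt{tt}}
\newcommand{\symf}{\mathtt{ff}}
\newcommand{\symu}{\mathtt{uu}}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\dom}{\mathtt{dom}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sat}{\mathtt{sat}}
\newcommand{\hsat}{\widehat{\mathtt{sat}}}
\newcommand{\atoms}{\mathtt{atoms}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vt}{\vec{t}}
\newcommand{\case}{\par\smallskip\noindent\textbf{Case.}~}

\begin{document}

\title{A Short Proof of Correctness for Policy Enforcement\\ over Evolving Audit Logs}
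\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler, self-contained proof of the main result of Garg, Jia
and Datta on auditing incomplete logs. Their algorithm $\reduce$ checks a
first-order policy against a log and returns the part of the policy that
is still open. The result is that input and output are equivalent on
every extension of the log and that, on well-moded policies, the
algorithm terminates and leaves only unknown atoms. Our proof of
equivalence rests on one identity, which splits the range of a quantifier
and is proved without induction. It does without the monotonicity,
consistency and duality lemmas of the original proof. Termination and
minimality are proved together, by an induction on closed formulas that
also sharpens minimality from an inclusion to an equality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

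A hospital that audits its disclosures of patient data rarely has all the
facts. Some deadlines have not yet passed, some records are held at other
sites, and some conditions call for human judgment. An audit tool should
decide what it can and keep an exact account of what remains. Garg, Jia
and Datta~\cite{GJD,GJD-ccs} designed an algorithm that does this for a
first-order logic rich enough to express the disclosure clauses of the
HIPAA Privacy Rule. This paper simplifies the proof that their algorithm
works.

\paragraph{Policy Enforcement}
A log is modeled as a structure $\LL$ in which every ground atom is true,
false or unknown. From $\LL$ and a policy $\varphi$, the algorithm
computes a residual policy $\psi=\reduce(\LL,\varphi)$. The main theorem
is \emph{correctness}~\cite[Theorem~4.2]{GJD}: in every extension of
$\LL$, the policies $\varphi$ and $\psi$ are true together and false
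together. Two companion theorems concern policies that pass a static mode
check. \emph{Totality}~\cite[Theorem~4.8]{GJD} says that $\psi$ exists
and passes the check again. \emph{Minimality}~\cite[Theorem~4.3]{GJD}
says that the atoms of $\psi$ are atoms of $\varphi$ that $\LL$ leaves
unknown. The original development~\cite[Appendix~B]{GJD} consists of
twelve statements proved by induction, five for correctness and seven
more for its companions.

\paragraph{A Simpler Proof}
We keep the algorithm, the semantics and the mode check, and change the
argument in three ways.

First, we separate the treatment of a quantifier from the recursion. At a
quantifier, $\reduce$ divides the range $R$ into a finite subset $S$ and
the rest. This step preserves truth because $R=S\cup(R\setminus S)$. The
one equation covers both quantifiers and both directions of the
equivalence. It covers falsity too, because the dual of a split is again
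a split.

Second, we evaluate formulas only in the extended log. We show directly
that the instances found in $\LL$ are true, and not false, in the
extension. Only atoms are then carried from one log to the other, so no
monotonicity or consistency lemma for formulas is needed.

Third, we prove totality for closed formulas only, since $\reduce$ never
calls itself on any other. A cycle of four inclusions shows that every
substitution computed at a quantifier binds exactly the quantified
variables. Given this, minimality follows in the same induction.

\paragraph{Summary of Contributions}
\begin{itemize}
\item A proof of correctness with two short inductions in place of five,
  one for each of the two recursive functions that make up the algorithm
  (Theorem~\ref{thm:correct}).
\item A joint proof of totality and minimality with three further
  inductive arguments in place of seven. It gives minimality as an
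  equality (Theorems~\ref{thm:minimal} and~\ref{thm:total}).
\end{itemize}
No result of~\cite{GJD}, or of any other work, is used in the proofs.

\paragraph{Organization}
Sections~\ref{sec:logic} and~\ref{sec:structures} recall the logic and
its semantics. Section~\ref{sec:enforcement} defines the algorithm and
states the theorems. Section~\ref{sec:related} compares our argument with
earlier ones, and Section~\ref{sec:conclusion} concludes. The complete
proofs are in Appendix~\ref{app:proofs}.

\section{Policy Logic}
\label{sec:logic}

Temporal policies are translated in~\cite{GJD} into a first-order
sublogic before they are enforced. The three theorems concern this
sublogic, so we recall nothing else. An atom $P$ has the form
$p(t_1,\ldots,t_n)$. Some predicates are designated \emph{objective}, and
their atoms are written $P_O$.
\[\begin{array}{llcl}
\mbox{Restrictions} & c & ::= & P_O \mid \top \mid \bot \mid
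  c_1\wedge c_2 \mid c_1\vee c_2 \mid \exists x.c\\
\mbox{Formulas} & \varphi & ::= & P \mid \top \mid \bot \mid
  \varphi_1\wedge\varphi_2 \mid \varphi_1\vee\varphi_2 \mid
  \forall\vx.(c\imp\varphi) \mid \exists\vx.(c\wedge\varphi)
\end{array}\]
A \emph{policy} is a closed formula. Negation is expressed by the
\emph{dual} $\dual{\varphi}$. Taking the dual replaces a predicate $p$ by
a partner $\dual{p}$, exchanges $\top$ with $\bot$ and $\wedge$ with
$\vee$, and acts on quantifiers by
\[
\dual{\forall\vx.(c\imp\varphi)}=\exists\vx.(c\wedge\dual{\varphi}),\qquad
\dual{\exists\vx.(c\wedge\varphi)}=\forall\vx.(c\imp\dual{\varphi}),\qquad
\dual{\exists x.c}=\forall x.\dual{c}.
\]
The unrestricted $\forall x$ arises only in duals of restrictions, as
in~\cite[Appendix~C]{GJD}.

We identify ground terms with the elements of a nonempty, possibly
infinite domain. A \emph{substitution} $\sigma$ is a finite map from
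variables to ground terms, and $e\sigma$ is an \emph{instance} of the
expression $e$. Its free variables are
$\fv(e\sigma)=\fv(e)\setminus\dom(\sigma)$. Bound variables are always
chosen fresh. When $\vx$ is understood, $e[\vt]$ abbreviates
$e[\vt/\vx]$. The \emph{size} of an expression is its number of
connectives and quantifiers, which substitution does not change.

\section{Partial Structures and Semantics}
\label{sec:structures}

A \emph{structure} $\LL$ gives each ground atom $P$ a value
$\rho_\LL(P)\in\{\symt,\symf,\symu\}$. The value of $\dual{P}$ is
obtained from that of $P$ by exchanging $\symt$ and $\symf$. A closed
expression $e$ is \emph{true} in $\LL$ if $\LL\models e$ and \emph{false}
in $\LL$ if $\LL\models\dual{e}$, where $\models$ is defined as follows.
\begin{itemize}
\item[-] $\LL\models P$ iff $\rho_\LL(P)=\symt$.
\item[-] The clauses for $\top$, $\bot$, $\wedge$, $\vee$ and the
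  unrestricted quantifiers are the classical ones.
\item[-] $\LL\models\forall\vx.(c\imp\varphi)$ iff $\varphi[\vt]$ is true
  for every $\vt$ such that $c[\vt]$ is not false.
\item[-] $\LL\models\exists\vx.(c\wedge\varphi)$ iff $\varphi[\vt]$ is
  true for some $\vt$ such that $c[\vt]$ is true.
\end{itemize}
For each finite set $S$ of ground tuples there is a built-in objective
atom $\vx\notin S$. In every structure, its instances have value $\symf$
on $S$ and $\symt$ elsewhere. We write $c_S$ for the restriction
$c\wedge\vx\notin S$.

\paragraph{Structure Extension}
We write $\LL'\geq\LL$ if every atom that has value $\symt$ or $\symf$ in
$\LL$ has the same value in $\LL'$.

\paragraph{Equivalence}
We write $e\equiv_\LL e'$ if, in $\LL$, $e$ is true iff $e'$ is true, and
$e$ is false iff $e'$ is false. In particular, $e\equiv_\LL\top$ means
that $e$ is true and not false. A conjunction is true iff both conjuncts
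are true, and false iff one of them is false; disjunctions behave dually.
Hence $\equiv_\LL$ is a \emph{congruence} for $\wedge$ and $\vee$.

\section{Policy Enforcement}
\label{sec:enforcement}

The definitions in this section are those of~\cite[Section~4]{GJD}. We
begin with $\reduce$ and its two semantic properties. These refer to a
function $\hsat$ and a mode check $\vdash\varphi$, which are defined in
Section~\ref{sec:mode}. Until then, it is enough to know that
$\hsat(\LL,c)$, when defined, is a finite set of substitutions. We call
its members the \emph{answers} to $c$.

\subsection{Iterative Enforcement Algorithm}
\label{sec:reduce}

The partial function $\reduce$ maps a structure and a policy to a policy.
\[\begin{array}{lcl}
\reduce(\LL,P) &=& \top,\ \bot\mbox{ or }P,
  \mbox{ according as $\rho_\LL(P)$ is $\symt$, $\symf$ or $\symu$}\\[2pt]
\reduce(\LL,\top) &=& \top\\[2pt]
\reduce(\LL,\bot) &=& \bot\\[2pt]
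\reduce(\LL,\varphi_1\circ\varphi_2) &=&
  \reduce(\LL,\varphi_1)\circ\reduce(\LL,\varphi_2)
  \qquad(\circ\in\{\wedge,\vee\})\\[2pt]
\reduce(\LL,\forall\vx.(c\imp\varphi)) &=&
  \bigl(\bigwedge_{\vt\in S}\reduce(\LL,\varphi[\vt])\bigr)
  \wedge\forall\vx.(c_S\imp\varphi)\\[2pt]
\reduce(\LL,\exists\vx.(c\wedge\varphi)) &=&
  \bigl(\bigvee_{\vt\in S}\reduce(\LL,\varphi[\vt])\bigr)
  \vee\exists\vx.(c_S\wedge\varphi)
\end{array}\]
In the last two clauses, $S=\{\sigma(\vx)\mid\sigma\in\hsat(\LL,c)\}$.
These clauses require that $\hsat(\LL,c)$ be defined and that every
answer bind all of $\vx$. We call the quantified formula at the end of
either clause the \emph{remainder}.

\begin{eg}
Let $\varphi=\forall m.(\mathtt{sent}(m)\imp\mathtt{ok}(m))$. Suppose
that $\mathtt{sent}(a)$, $\mathtt{sent}(b)$ and $\mathtt{ok}(a)$ are true
in $\LL$, and that nothing else is known about these predicates.
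Splitting the quantifier at $S=\{a,b\}$ gives
\[
\mathtt{ok}(a)\wedge\mathtt{ok}(b)\wedge
\forall m.((\mathtt{sent}(m)\wedge m\notin\{a,b\})\imp\mathtt{ok}(m)).
\]
The recursive calls then replace $\mathtt{ok}(a)$ by $\top$. Our proof
treats these two steps separately.
\end{eg}

\subsection{Correctness and Minimality of Enforcement}
\label{sec:correct}

\begin{thm}[Correctness of $\reduce$]\label{thm:correct}
Let $\varphi$ be a policy, $\reduce(\LL,\varphi)=\psi$ and $\LL'\geq\LL$.
Then (1)~$\LL'\models\varphi$ iff $\LL'\models\psi$, and
(2)~$\LL'\models\dual{\varphi}$ iff $\LL'\models\dual{\psi}$.
\end{thm}
\begin{proof}
This is Theorem~\ref{thm:correct:app} in Appendix~\ref{app:proofs}.
\end{proof}

As in~\cite{GJD}, the theorem does not assume that $\varphi$ passes the
mode check. It extends to repeated audits by transitivity: if
$\LL_1\leq\cdots\leq\LL_n\leq\LL'$ and
$\varphi_i=\reduce(\LL_i,\varphi_{i-1})$ for each $i$, then
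$\varphi_0\equiv_{\LL'}\varphi_n$.

Minimality is stated in terms of the set $\atoms(\LL,\varphi)$. This set
is $\{P\}$ for an atom $P$, is empty for $\top$ and $\bot$, and is the
union of the sets of the two parts for a conjunction or disjunction. For
quantifiers,
\[
\atoms(\LL,\forall\vx.(c\imp\varphi))=\atoms(\LL,\exists\vx.(c\wedge\varphi))
=\bigcup_{\sigma\in\hsat(\LL,c)}\atoms(\LL,\varphi\sigma).
\]

\begin{thm}[Minimality]\label{thm:minimal}
If $\vdash\varphi$ and $\reduce(\LL,\varphi)=\psi$, then
\[
\atoms(\LL,\psi)=\atoms(\LL,\varphi)\cap\{P\mid\rho_\LL(P)=\symu\},
\]
and both sides are defined.
\end{thm}
\begin{proof}
This is part of Theorem~\ref{thm:total:app} in Appendix~\ref{app:proofs}.
\end{proof}

The statement in~\cite{GJD} is the inclusion of the left side in the
right.

\subsection{Quantifier Instantiation and Mode Analysis}
\label{sec:mode}

\paragraph{Input and Output}
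A predicate $p$ that can be queried has a set $I(p)$ of input positions
and a set $O(p)$ of output positions. For an atom $P$ of such a
predicate, let $\fv_I(P)$ and $\fv_O(P)$ be the sets of variables that
occur in those positions. All positions of $\vx\notin S$ are inputs.

The log is queried through a given partial computable function
$\sat(\LL,P)$ that returns finite sets of substitutions. It is specified
in~\cite{GJD} as follows: when the inputs of $P$ are ground, it returns
the substitutions for $\fv_O(P)$ that can be extended to make $P$ true.
We need only two properties of this interface.
\begin{itemize}
\item[(S)] If $\sigma\in\sat(\LL,P)$, then every ground instance of
  $P\sigma$ has value $\symt$ in $\LL$.
\item[(T)] If $\fv_I(P)=\emptyset$, then $\sat(\LL,P)$ is defined and all
  its members have domain $\fv_O(P)$.
\end{itemize}
The original proof takes both properties from the specification, in the
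atomic cases of~\cite[Theorems~B.3 and~B.6]{GJD}. For (S), this
presupposes that a call with non-ground inputs is sound if it returns at
all, and that a position that is neither input nor output does not affect
truth. The one such position exhibited in~\cite{GJD}, the time argument
of $\mathtt{tagged}$, is indeed redundant. The next example shows that no
proof can do without (S).

\paragraph{Substitution Computation}
The function $\hsat$ extends $\sat$ to restrictions. Below, $\bullet$ is
the empty substitution, $\sigma_1+\sigma_2$ applies $\sigma_1$ and then
$\sigma_2$, and $\sigma\setminus x$ drops any binding of $x$.
\[\begin{array}{lcl}
\hsat(\LL,P_O) &=& \sat(\LL,P_O)\\
\hsat(\LL,\top) &=& \{\bullet\}\\
\hsat(\LL,\bot) &=& \emptyset\\
\hsat(\LL,c_1\wedge c_2) &=& \{\sigma_1+\sigma_2\mid
  \sigma_1\in\hsat(\LL,c_1),\ \sigma_2\in\hsat(\LL,c_2\sigma_1)\}\\
\hsat(\LL,c_1\vee c_2) &=& \hsat(\LL,c_1)\cup\hsat(\LL,c_2)\\
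\hsat(\LL,\exists x.c) &=& \{\sigma\setminus x\mid\sigma\in\hsat(\LL,c)\}
\end{array}\]
A call is defined when all the calls it makes are defined.

\begin{eg}
Let $a\neq b$, let $p$ be true only at $(a,b)$, and let $q$ be true only
at $a$. Take $I(p)=I(q)=\emptyset$ and $O(p)=O(q)=\{1\}$. If
$\sat(\LL,p(x,y))$ were allowed to return $x\mapsto a$, contrary to (S),
then $(x,y)\mapsto(a,a)$ would be an answer to $p(x,y)\wedge q(y)$. The
policy $\exists x,y.((p(x,y)\wedge q(y))\wedge\top)$, which is not true
in $\LL$, would then reduce to a disjunction that has $\top$ as a
disjunct.
\end{eg}

\paragraph{Mode Analysis}
The mode check tracks sets $\chi$ of variables that are known to have
values. Its rules for restrictions are
\begin{gather*}
\frac{\fv_I(P_O)\subseteq\chi}{\chi\vdash P_O:\chi\cup\fv_O(P_O)}\qquad
\frac{}{\chi\vdash\top:\chi}\qquad
\frac{}{\chi\vdash\bot:\chi}\qquad
\frac{\chi\vdash c:\chi'}{\chi\vdash\exists x.c:\chi'\setminus\{x\}}\\[6pt]
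\frac{\chi\vdash c_1:\chi_1\qquad\chi_1\vdash c_2:\chi_2}
     {\chi\vdash c_1\wedge c_2:\chi_2}\qquad
\frac{\chi\vdash c_1:\chi_1\qquad\chi\vdash c_2:\chi_2}
     {\chi\vdash c_1\vee c_2:\chi_1\cap\chi_2}
\end{gather*}
and its rules for formulas are
\begin{gather*}
\frac{\fv(P)\subseteq\chi}{\chi\vdash P}\qquad
\frac{}{\chi\vdash\top}\qquad
\frac{}{\chi\vdash\bot}\qquad
\frac{\chi\vdash\varphi_1\qquad\chi\vdash\varphi_2}
     {\chi\vdash\varphi_1\circ\varphi_2}\quad(\circ\in\{\wedge,\vee\})\\[6pt]
\frac{\chi\vdash c:\chi'\qquad\vx\subseteq\chi'\qquad
      \fv(c)\subseteq\chi\cup\vx\qquad\chi'\vdash\varphi}
     {\chi\vdash\forall\vx.(c\imp\varphi)\quad\mbox{and}\quad
      \chi\vdash\exists\vx.(c\wedge\varphi)}
\end{gather*}
A formula is \emph{well-moded}, written $\vdash\varphi$, if
$\emptyset\vdash\varphi$.

\begin{thm}[Totality of $\reduce$]\label{thm:total}
If $\vdash\varphi$, then for every $\LL$ the formula
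$\reduce(\LL,\varphi)$ is defined and well-moded.
\end{thm}
\begin{proof}
This is part of Theorem~\ref{thm:total:app} in Appendix~\ref{app:proofs}.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{Policy Enforcement over Incomplete Logs}
The algorithm and the three theorems are due to Garg, Jia and
Datta~\cite{GJD}. Their conference paper~\cite{GJD-ccs} adds an
implementation. Chowdhury et al.\ later extended the mode check to
runtime monitoring~\cite{CJGD} and adapted the algorithm to encrypted
logs~\cite{CGJD}. We know of no simpler earlier proof of the three
theorems than that of~\cite[Appendix~B]{GJD}, so we compare with it
statement by statement.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Statement in~\cite{GJD} & Counterpart here\\
\hline
B.1, B.2 (monotonicity, consistency) & used only for atoms, where they are immediate\\
B.3 (answers are sound and complete) & soundness only (Lemma~\ref{lem:sound})\\
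B.4 ($\reduce$ commutes with duals) & not needed\\
B.5 (correctness) & Lemma~\ref{lem:split} and Theorem~\ref{thm:correct:app}\\
\hline
B.6, B.7 (totality of queries, bound on outputs) & one chain of inclusions (Lemma~\ref{lem:domains})\\
B.8 (mode substitution) & reproved as Lemma~\ref{lem:inst}\\
B.9 (mode weakening) & not needed\\
B.10--B.12 (totality, $\atoms$, minimality) & one induction (Theorem~\ref{thm:total:app})\\
\hline
\end{tabular}
\end{center}
The original proof of correctness already distinguishes tuples in $S$
from tuples outside it. It does so inside the induction, where it proves
four implications, one for each quantifier and direction, and it obtains
falsity from a further induction over $\reduce$. Lemma~\ref{lem:split}
replaces all of this. The original proof of totality generalizes to open
formulas under a substitution, and so must construct an open residual
formula and restore its mode by weakening. Staying with closed formulas
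removes that step.

\paragraph{Grounding and Quantifier Splitting}
Splitting the range of a quantifier is a textbook law of classical
logic~\cite{GS}. Lemma~\ref{lem:split} is its form for the present
semantics, which is Kleene's strong three-valued one~\cite{Kleene}.
Related steps are common in the grounding of first-order
theories~\cite{WMD}. De Cat et al.~\cite{DDSB} split a quantified
sentence into ground instances and a quantified rest during search. Van
Caudenberg et al.~\cite{VECB} certify a grounder through local
equivalence-preserving steps, which is also how we view $\reduce$. Their
domains are finite and their guards are fully interpreted, so no
remainder arises.

\paragraph{Logic Programming}
The mode check of~\cite{GJD} derives from mode analysis of logic
programs~\cite{AM}, and Lemma~\ref{lem:domains} is a groundness property
of the kind familiar there. We borrow the form of Lemma~\ref{lem:sound},
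that every instance of a computed answer holds, from the soundness
theorem for SLD-resolution~\cite{Lloyd}. Our contribution is the shorter
proof assembled from these standard ideas.

\section{Conclusion}
\label{sec:conclusion}

The algorithm $\reduce$ replaces known atoms by their values and splits
quantifiers at tuples that satisfy their restrictions. Both steps
preserve meaning in every extension of the log, and this gives
correctness. The proof never uses that $S$ contains all such tuples, so
it applies unchanged to an implementation that stops its queries early.
The mode check is needed only for totality and minimality.

We have not revisited the applications to complete logs and to safety and
co-safety properties in~\cite[Section~5]{GJD}. Those applications discard
remainders, and therefore also depend on $\hsat$ finding every satisfying
tuple.

\begin{thebibliography}{99}

\bibitem{AM}
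K.~R. Apt and E.~Marchiori.
Reasoning about Prolog programs: From modes through types to assertions.
\emph{Formal Aspects of Computing}, 6:743--765, 1994.

\bibitem{CGJD}
O.~Chowdhury, D.~Garg, L.~Jia, and A.~Datta.
Equivalence-based security for querying encrypted databases: Theory and
application to privacy policy audits. arXiv:1508.02448, 2015.

\bibitem{CJGD}
O.~Chowdhury, L.~Jia, D.~Garg, and A.~Datta.
Temporal mode-checking for runtime monitoring of privacy policies.
In \emph{Computer Aided Verification (CAV)}, pages 131--149, 2014.

\bibitem{DDSB}
B.~De Cat, M.~Denecker, P.~Stuckey, and M.~Bruynooghe.
Lazy model expansion: Interleaving grounding with search.
\emph{Journal of Artificial Intelligence Research}, 52:235--286, 2015.

\bibitem{GJD}
D.~Garg, L.~Jia, and A.~Datta.
A logical method for policy enforcement over evolving audit logs.
Technical Report CMU-CyLab-11-002, revision of May 6, 2011.
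arXiv:1102.2521.

\bibitem{GJD-ccs}
D.~Garg, L.~Jia, and A.~Datta.
Policy auditing over incomplete logs: Theory, implementation and
applications. In \emph{ACM Conference on Computer and Communications
Security (CCS)}, pages 151--162, 2011.

\bibitem{GS}
D.~Gries and F.~B. Schneider.
\emph{A Logical Approach to Discrete Math}. Springer, 1993.

\bibitem{Kleene}
S.~C. Kleene.
\emph{Introduction to Metamathematics}. North-Holland, 1952.

\bibitem{Lloyd}
J.~W. Lloyd.
\emph{Foundations of Logic Programming}. Springer, second edition, 1987.

\bibitem{VECB}
D.~Van Caudenberg, A.~Ek, C.~Cantero, and B.~Bogaerts.
Towards a certifying grounder. arXiv:2607.21199, 2026.

\bibitem{WMD}
J.~Wittocx, M.~Mari\"en, and M.~Denecker.
Grounding FO and FO(ID) with bounds.
\emph{Journal of Artificial Intelligence Research}, 38:223--269, 2010.

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:enforcement}}
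\label{app:proofs}

The first three statements below make up the whole proof of correctness.
The last three give totality and minimality.

\begin{lem}[Splitting]\label{lem:split}
Fix a structure, and write $\equiv$ for equivalence in it. Let the free
variables of $c$ and $\varphi$ be among $\vx$, and let $S$ be a finite
set of ground tuples such that $c[\vt]\equiv\top$ for all $\vt\in S$.
Then
\begin{align}
\forall\vx.(c\imp\varphi) &\;\equiv\;
  \Bigl(\bigwedge_{\vt\in S}\varphi[\vt]\Bigr)\wedge
  \forall\vx.(c_S\imp\varphi),\label{eq:all}\\
\exists\vx.(c\wedge\varphi) &\;\equiv\;
  \Bigl(\bigvee_{\vt\in S}\varphi[\vt]\Bigr)\vee
  \exists\vx.(c_S\wedge\varphi).\label{eq:some}
\end{align}
\end{lem}
\begin{proof}
For a restriction $d$, let $R(d)$ be the set of $\vt$ such that $d[\vt]$
is not false (for~\eqref{eq:all}) or is true (for~\eqref{eq:some}). By
the definition of $\models$, the left side is true iff $\varphi[\vt]$ is
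true for all (respectively, some) $\vt\in R(c)$. The right side is true
iff the same holds with $S\cup R(c_S)$ in place of $R(c)$. These two sets
are equal, because $S\subseteq R(c)$ by hypothesis and
$R(c_S)=R(c)\setminus S$ by the meaning of $\vx\notin S$. So the two
sides agree on truth, whatever $\varphi$ is.

The duals of the two sides of~\eqref{eq:all} are the two sides
of~\eqref{eq:some} for $\dual{\varphi}$, and vice versa. So the two sides
also agree on falsity.
\end{proof}

\begin{lem}[Soundness of answers]\label{lem:sound}
If $\sigma\in\hsat(\LL,c)$ and $\LL'\geq\LL$, then every closed instance
of $c\sigma$ is equivalent to $\top$ in $\LL'$.
\end{lem}
\begin{proof}
Call a restriction \emph{valid} if all its closed instances are true and
not false in $\LL'$. An instance of a valid restriction is valid. By the
semantic clauses, a conjunction is valid if both conjuncts are, a
disjunction is valid if one disjunct is, and $\exists x.d$ is valid if
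$d[t/x]$ is valid for some ground $t$. We show that $c\sigma$ is valid by
induction on the size of $c$.

\case $c$ is an atom. By (S), each ground instance of $c\sigma$ has value
$\symt$ in $\LL$, hence in $\LL'$. Its dual therefore has value $\symf$
in $\LL'$.

\case $c$ is $\top$ or $\bot$. The first is valid and the second has no
answers.

\case $c=c_1\wedge c_2$. Here $\sigma=\sigma_1+\sigma_2$, and by
induction $c_1\sigma_1$ and $(c_2\sigma_1)\sigma_2=c_2\sigma$ are valid.
So is $c_1\sigma$, which is an instance of $c_1\sigma_1$.

\case $c=c_1\vee c_2$. Here $\sigma$ is an answer to some $c_i$, so
$c_i\sigma$ is valid by induction.

\case $c=\exists x.d$. Here $\sigma=\sigma'\setminus x$, and $d\sigma'$
is valid by induction. Let $t$ be $\sigma'(x)$ if this is defined, and
any ground term otherwise. Then $(d\sigma)[t/x]$ is an instance of
$d\sigma'$, so it is valid.
\end{proof}

\begin{thm}[Correctness of $\reduce$; Theorem~\ref{thm:correct}]
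\label{thm:correct:app}
If $\varphi$ is a policy, $\reduce(\LL,\varphi)=\psi$ and $\LL'\geq\LL$,
then $\varphi\equiv_{\LL'}\psi$.
\end{thm}
\begin{proof}
We use induction on the size of $\varphi$. Constants and unknown atoms
are left unchanged. Any other atom keeps its value in $\LL'$, so it is
equivalent to the constant that replaces it. Conjunctions and
disjunctions follow by induction and congruence.

Suppose that $\varphi$ quantifies $\vx$, with restriction $c$ and body
$\varphi'$. Each $\vt\in S$ is $\sigma(\vx)$ for an answer $\sigma$.
Since $\varphi$ is closed, $\fv(c)\subseteq\vx$, so $c[\vt]=c\sigma$ is
closed, and $c[\vt]\equiv_{\LL'}\top$ by Lemma~\ref{lem:sound}. Thus
Lemma~\ref{lem:split} applies in $\LL'$. The output $\psi$ is the right
side of~\eqref{eq:all} or~\eqref{eq:some} for the body $\varphi'$, with
each $\varphi'[\vt]$ replaced by $\reduce(\LL,\varphi'[\vt])$. These
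replacements preserve equivalence, by induction and congruence.
\end{proof}

\begin{lem}[Instantiating modes]\label{lem:inst}
Let $V=\dom(\sigma)$. If $\chi\vdash c:\chi'$, then
$\chi\setminus V\vdash c\sigma:\chi'\setminus V$. If $\chi\vdash\varphi$,
then $\chi\setminus V\vdash\varphi\sigma$.
\end{lem}
\begin{proof}
Take a derivation whose bound variables avoid $V$. Throughout it, apply
$\sigma$ to every expression and subtract $V$ from every set of
variables. Subtracting $V$ preserves inclusions, commutes with union,
intersection and removal of a variable, and leaves bound variables alone.
It also turns $\fv(e)$ into $\fv(e\sigma)$, and likewise for $\fv_I$ and
$\fv_O$. The rules use nothing else, so each rule instance becomes an
instance of the same rule.
\end{proof}

\begin{lem}[Domains of answers]\label{lem:domains}
If $\emptyset\vdash c:\chi$, then $\hsat(\LL,c)$ is defined and finite,
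and every answer $\sigma$ satisfies
$\chi\subseteq\dom(\sigma)\subseteq\fv(c)$.
\end{lem}
\begin{proof}
We use induction on the size of $c$. For an atom the claim follows from
(T), and for $\top$ and $\bot$ it is immediate. For $\exists x.d$, remove
$x$ from all three sets in the claim for $d$. For $c_1\vee c_2$, an
answer $\sigma$ to $c_i$ satisfies
$\chi_1\cap\chi_2\subseteq\chi_i\subseteq\dom(\sigma)\subseteq\fv(c_i)
\subseteq\fv(c)$.

For $c_1\wedge c_2$, the premises are $\emptyset\vdash c_1:\chi_1$ and
$\chi_1\vdash c_2:\chi$. By induction, $\hsat(\LL,c_1)$ is defined and
finite. Let $\sigma_1$ be a member, with domain $V$, so that
$\chi_1\subseteq V\subseteq\fv(c_1)$. Lemma~\ref{lem:inst} gives
$\emptyset\vdash c_2\sigma_1:\chi\setminus V$. By induction again,
$\hsat(\LL,c_2\sigma_1)$ is defined and finite, and each member
$\sigma_2$ satisfies
$\chi\setminus V\subseteq\dom(\sigma_2)\subseteq\fv(c_2)\setminus V$.
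Taking the union with $V$ gives
$\chi\subseteq\dom(\sigma_1+\sigma_2)\subseteq\fv(c)$.
\end{proof}

\begin{thm}[Totality and minimality; Theorems~\ref{thm:minimal}
and~\ref{thm:total}]\label{thm:total:app}
Let $U=\{P\mid\rho_\LL(P)=\symu\}$. If $\vdash\varphi$, then
$\psi=\reduce(\LL,\varphi)$ is defined, $\vdash\psi$, and
$\atoms(\LL,\psi)=\atoms(\LL,\varphi)\cap U$ with both sides defined.
\end{thm}
\begin{proof}
We use induction on the size of $\varphi$. A well-moded atom is ground.
It is kept if it lies in $U$ and becomes a constant otherwise, so the
claims hold. Constants are immediate. Conjunctions and disjunctions
follow by applying the induction hypothesis to both parts.

Suppose that $\varphi$ quantifies $\vx$, with restriction $c$ and body
$\varphi'$. The premises of its mode rule are
\[
\emptyset\vdash c:\chi,\qquad\vx\subseteq\chi,\qquad
\fv(c)\subseteq\vx,\qquad\chi\vdash\varphi'.
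\]
By Lemma~\ref{lem:domains}, $\hsat(\LL,c)$ is defined and finite, and
each answer $\sigma$ satisfies
\[
\vx\;\subseteq\;\chi\;\subseteq\;\dom(\sigma)\;\subseteq\;\fv(c)
\;\subseteq\;\vx.
\]
Thus $\dom(\sigma)=\vx=\chi$ for each answer. It follows that $S$ is
defined, that the answers are exactly the substitutions $[\vt/\vx]$ with
$\vt\in S$, and, by Lemma~\ref{lem:inst}, that $\vdash\varphi'[\vt]$ for
each $\vt\in S$. By induction, each
$\psi_{\vt}=\reduce(\LL,\varphi'[\vt])$ is defined and well-moded. In
particular, $\psi$ is defined.

Since $\vx\subseteq\chi$, we have $\chi\vdash(\vx\notin S):\chi$. The
four premises therefore also hold with $c_S$ in place of $c$. So the
remainder is well-moded, and $\vdash\psi$.

Finally, each answer to $c$ turns $\vx\notin S$ into a ground atom of
value $\symf$, on which $\sat$ returns $\emptyset$ by (T) and (S). Hence
$\hsat(\LL,c_S)=\emptyset$, and the remainder contributes no atoms. By
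induction,
\[
\atoms(\LL,\psi)=\bigcup_{\vt\in S}\atoms(\LL,\psi_{\vt})
=\bigcup_{\vt\in S}\bigl(\atoms(\LL,\varphi'[\vt])\cap U\bigr)
=\atoms(\LL,\varphi)\cap U.\qedhere
\]
\end{proof}

\end{document}
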